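\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ep}{\epsilon}
\newcommand{\del}{\partial}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cI}{\mathcal I}
\newcommand{\cD}{\mathcal D}

\title{Unconstrained Off-Shell Formulation of $N=4$\\
Super Yang-Mills Theory with a Central Charge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $\mathrm{USp}(4)$ formulation of $N=4$ super Yang-Mills theory is off shell only for fields that obey a differential constraint. We remove this constraint for every compact gauge group. The resulting theory has finitely many unconstrained fields and manifest Lorentz and $\mathrm{USp}(4)$ symmetry. All sixteen supersymmetries close off shell on translations, gauge transformations and one central charge. A local change of variables turns the action into the ordinary $N=4$ action plus algebraic auxiliary terms. The supertransformations are constructed to all orders as formal power series in auxiliary fields, and are polynomial at each order in the coupling constant.
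\end{abstract}

\tableofcontents

\section{Introduction}

A supersymmetric theory is best understood when its supertransformations form the superalgebra without help from the field equations. For super Yang-Mills theory (SYM) with $N=1$ or $N=2$, a few auxiliary fields are enough for this. For $N=4$, a counting argument indicates that no finite covariant set exists as long as the algebra has no central charge~\cite{SR}.

Sohnius, Stelle and West avoided this argument by introducing one central charge, which reduces the manifest $R$-symmetry to $\mathrm{USp}(4)$~\cite{SSW1,SSW2}. Saito derived their multiplet from constraints on supercurvatures~\cite{Saito}. Its fields, however, are not independent. They must satisfy an equation
\begin{equation}\label{intro}
 D^\mu V_\mu+(\text{terms bilinear in the fields})=0,
\end{equation}
which has no known local solution in the non-Abelian theory. A Lagrange multiplier for \eqref{intro} gives back the usual $N=4$ theory, but the algebra then closes only on shell. It has remained open whether the multiplier can be introduced without this loss~\cite{BP,Kawamoto}.

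In this article we show that it can. We identify the left hand side of \eqref{intro} with the highest component of a general scalar superfield, and we promote the multiplier to a second superfield. We then prove that the supertransformations extend to the enlarged multiplet with no obstruction at any order. To our knowledge, this is the first Lorentz covariant formulation of non-Abelian $N=4$ SYM in which all sixteen supersymmetries close off shell on finitely many unconstrained fields.

One limitation should be stated at the outset. In suitable variables the action is a polynomial, but the non-Abelian supertransformations are formal power series in auxiliary fields that vanish on shell. We do not show that these series terminate or converge.

The plan of the article is the following. Section~\ref{sec-model} reviews earlier work and puts the $\mathrm{USp}(4)$ model in Hamiltonian form. Section~\ref{sec-relax} introduces the superfields, states the result and reduces it to two closure conditions. These are solved in section~\ref{sec-solve}. Section~\ref{sec-result} derives the algebra and the action, and section~\ref{sec-concl} discusses what remains. Longer computations are given in the appendices.

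\section{The $\mathrm{USp}(4)$ Super Yang-Mills Theory}\label{sec-model}

\subsection{A Historical Review}

The model of \cite{SSW1,SSW2} arises from five-dimensional SYM by treating the extra coordinate $z$ as an evolution parameter. The four-dimensional action is the Hamiltonian, the central charge generates the evolution, and \eqref{intro} is the Gauss law. For an Abelian group the constraint can be solved by a two-form, which replaces one of the six scalars by its dual.

Saito showed that \eqref{intro} follows from the superspace Bianchi identities, and listed this constraint and the construction of a superspace action as remaining problems~\cite{Saito}. Buchbinder and Pletnev found an action in $\mathrm{USp}(4)$ harmonic superspace, with the constraint still in force~\cite{BP}. Asaka, Kato, Kawamoto and Miyake obtained unconstrained multiplets with a central charge for $N=2$ in two dimensions~\cite{AKKM}. For $N=4$ in four dimensions, the corresponding search always led to a constraint~\cite{Kawamoto}. Superspaces with central charge coordinates were also pursued by Taylor and collaborators~\cite{Taylor}.

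Without a central charge, nine supersymmetries can be closed with finitely many auxiliary fields, at the expense of Lorentz covariance~\cite{Berkovits,BBBM,HG}. Harmonic superspace closes twelve~\cite{GIKOS} and pure spinor superspace closes sixteen~\cite{Cederwall}, both with infinitely many fields.

Our construction draws on several known ideas. Relaxing a conservation law and restoring it with a multiplier superfield is the mechanism of the relaxed hypermultiplet of Howe, Stelle and Townsend~\cite{HST}. Thickening a constraint surface by directions dual to its gauge orbits is familiar from coisotropic embeddings~\cite{Gotay}. The order-by-order argument follows homological perturbation theory~\cite{HT}, and its part linear in the new superfield is a version of the $\theta$-recursion of Harnad and Shnider~\cite{HS}.

\subsection{The $\mathrm{USp}(4)$ Superalgebra}

We use ten-dimensional notation, with signature $(-,+,\dots,+)$. A vector index splits as $M=(a,z)$ and $a=(\mu,I)$. Here $\mu=0,\dots,3$, while $I$ runs over five internal directions and is a vector index of $\mathrm{Spin}(5)=\mathrm{USp}(4)$. Fields depend only on $x^\mu$, so $\del_I=0$.

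Let $\ep^\alpha$, $\alpha=1,\dots,16$, be a \emph{commuting} spinor and put $v^M=\ep\gamma^M\ep$. The sixteen supertransformations are collected in one odd derivation $\delta_\ep=\ep^\alpha\delta_\alpha$. With $\delta_Z$ the central charge transformation, the $\mathrm{USp}(4)$ superalgebra reads
\begin{equation}
 \delta_\ep^2=v^\mu\del_\mu+v^z\delta_Z,\qquad[\delta_\ep,\delta_Z]=0 .
\end{equation}

\subsection{The Constrained Multiplet}

Let $G$ be a compact group, with a positive invariant form $\tr$ on its Lie algebra. All fields are in the adjoint representation. We write $D_a=\del_a+[A_a,\,\cdot\,]$, $F_{ab}=[D_a,D_b]$ and $\langle u,u'\rangle=\int d^4x\,\tr uu'$. Gauge transformations are $\delta_\Lambda A_a=D_a\Lambda$, and $\delta_\Lambda u=[u,\Lambda]$ for every other field $u$.

The multiplet is $m=(A_a,E_a,\psi^\alpha)$. Up to normalization, $A_I$, $E_\mu$, $E_I$ and $\psi$ are the fields $\phi_{ij}$, $V_\mu$, $H_{ij}$ and $\lambda_i$ of \cite{Saito}. An even local functional $f$ generates the transformation
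\begin{equation}\label{Xm}
 X_fA_a=\frac{\delta f}{\delta E^a},\qquad
 X_fE^a=-\frac{\delta f}{\delta A_a},\qquad
 X_f\psi=\tilde\gamma^z\frac{\delta f}{\delta\psi},
\end{equation}
and the Poisson bracket is $\{f,g\}=X_fg$. Odd functionals are treated by multiplying them with an odd constant (appendix~\ref{app-notation}). The action, supercharge, momentum and constraint of the model are
\begin{align}
 h&=\int d^4x\,\tr\Bigl(\tfrac12E^aE_a-\tfrac14F^{ab}F_{ab}-\tfrac12\psi\gamma^aD_a\psi\Bigr),\\
 q&=\langle\psi^\alpha,W_\alpha\rangle,\qquad
 W=\bigl(\gamma^aE_a+\tfrac12\gamma^{zab}F_{ab}\bigr)\ep,\\
 p_\mu&=\int d^4x\,\tr\Bigl(E^a\del_\mu A_a+\tfrac12\psi\gamma^z\del_\mu\psi\Bigr),\\
 \cG&=-D_aE^a+\tfrac12\gamma^z_{\alpha\beta}[\psi^\alpha,\psi^\beta].
\end{align}
On $m$, $p_\mu$ generates $\del_\mu$ and $\langle\cG,\Lambda\rangle$ generates $\delta_\Lambda$. The equation $\cG=0$ is \eqref{intro}. The supertransformations of the model are
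\begin{equation}\label{SSW}
 X_qA_a=\ep\gamma_a\psi,\qquad X_q\psi=-\tilde\gamma^zW,\qquad
 X_qE^a=D_b(\psi\gamma^{zba}\ep),
\end{equation}
and its central charge is $X_h$. As verified in appendix~\ref{app-qq},
\begin{equation}\label{qq}
 \tfrac12\{q,q\}=v^\mu p_\mu+v^zh-\langle\cG,v^aA_a\rangle,\qquad
 \{q,h\}=-\langle\cG,\ep\gamma_z\psi\rangle .
\end{equation}
The last term of the first equation generates a gauge transformation, together with an unwanted term $v^a\cG$ in $X_q^2E^a$.

The ordinary $N=4$ action $S_{N=4}$ is the reduction of $\tr(-\frac14F^{MN}F_{MN}-\frac12\psi\gamma^MD_M\psi)$, with sixth scalar $A_z=\varphi$. Completing a square gives
\begin{equation}\label{square}
 h+\langle\cG,\varphi\rangle=S_{N=4}+\tfrac12\langle Y^a,Y_a\rangle,\qquad
 Y_a=E_a+D_a\varphi .
\end{equation}
In this action $\cG=0$ is a field equation, so the term $v^a\cG$ spoils off-shell closure.

\section{Superspace Formulation without the Constraint}\label{sec-relax}

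\subsection{Superfields}

We introduce two even scalar superfields $J(x,\theta)$ and $\Sigma(x,\theta)$, which are general functions of sixteen $\theta$'s. Superfields are paired by
\[
 (K,K')=\int d^4x\,d^{16}\theta\,\tr KK'.
\]
Let $J_*=\int d^{16}\theta\,J$ be the highest component of $J$, and let $\pi$ be the rest of $J$. We impose
\begin{equation}\label{C}
 C:=J_*+\cG=0 .
\end{equation}
This is the definition of $J_*$ and restricts no other field. The independent fields are $m$, $\pi$ and $\Sigma$. During the computation it is convenient to keep $J_*$ independent, and we write $\approx$ for equality after the substitution $J_*=-\cG$.

A \emph{local series} will mean a formal power series in $\pi$ and its derivatives whose part of any given degree in $\pi$ is a polynomial in the fields and finitely many of their derivatives.

\begin{theorem}
Let $G$ be compact. On the unconstrained fields $(m,\pi,\Sigma)$ there exist gauge covariant transformations $\delta_\ep$, $\delta_Z$ and a gauge invariant action $S$, given by local series and covariant under $\mathrm{Spin}(1,3)\times\mathrm{USp}(4)$, with the following properties.
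\begin{enumerate}
\item[(i)] Without any field equation or constraint,
\begin{equation}\label{closure}
 \delta_\ep^2=v^\mu\del_\mu+v^z\delta_Z+\delta_{\Lambda_1},\qquad
 [\delta_\ep,\delta_Z]=\delta_{\Lambda_2},
\end{equation}
where the gauge parameters $\Lambda_1,\Lambda_2$ are local series.
\item[(ii)] $\delta_\ep S=\delta_ZS=0$.
\item[(iii)] An invertible local change of variables $(E,\Sigma)\to(Y,\varphi,\chi)$ gives
\begin{equation}\label{final}
 S=S_{N=4}[A_a,\varphi,\psi]+\tfrac12\langle Y^a,Y_a\rangle-(\pi,\chi),
\end{equation}
where $\chi$ is a superfield with no $\theta$-independent component.
\item[(iv)] The surface $J=0$ is invariant, and on it $m$ transforms as in the $\mathrm{USp}(4)$ model. On solutions of the field equations, $\delta_Z$ is a gauge transformation and $\delta_\ep$ is the usual $N=4$ supertransformation.
\end{enumerate}
If $G$ is Abelian, all the series are finite.
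\end{theorem}

\subsection{Generators}

For a functional $f(m,J)$ we define the superfield $f_J$ by $\delta f=(\delta J,f_J)$. We extend \eqref{Xm} by
\begin{equation}\label{XJ}
 X_fJ=[J,f_J],\qquad X_f\Sigma=[\Sigma,f_J].
\end{equation}
For even $f,g$ the bracket becomes
\begin{equation}\label{bracket}
 \{f,g\}=X_fg=\{f,g\}_m+(J,[f_J,g_J]),
\end{equation}
where the first term is the canonical bracket in $m$. We also need the linear supertransformation
\begin{equation}
 s_\ep m=0,\qquad s_\ep J=\cD_\ep J,\qquad s_\ep\Sigma=\cD_\ep\Sigma,\qquad
 \cD_\ep=\ep^\alpha\del_\alpha-(\ep\gamma^\mu\theta)\del_\mu,
\end{equation}
with $\del_\alpha=\del/\del\theta^\alpha$. On all fields, including $\Sigma$, these transformations obey (appendix~\ref{app-X})
\begin{equation}\label{hom}
 [X_f,X_g\}=X_{\{f,g\}},\qquad[s_\ep,X_f\}=X_{s_\ep f},\qquad
 s_\ep^2=v^\mu(\del_\mu-X_{p_\mu}).
\end{equation}
Each of $s_\ep$ and $X_f$ acts on $J$ and $\Sigma$ by one and the same operator, which is skew for the pairing. Hence
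\begin{equation}\label{pair}
 s_\ep(J,\Sigma)=X_f(J,\Sigma)=0 .
\end{equation}
Finally, for a field-independent parameter $\Lambda(x)$ the functional $\langle C,\Lambda\rangle$ generates $\delta_\Lambda$ on all fields. If $\Lambda$ depends on $m$ and $J$, its variations come multiplied by $C$, so we still have
\begin{equation}\label{gauge}
 X_{\langle C,\Lambda\rangle}\approx\delta_\Lambda .
\end{equation}

\subsection{Closure Conditions}

We look for an odd functional $\cQ(m,J)$, linear in $\ep$, and an even functional $\cH(m,J)$, and we set
\begin{equation}\label{ansatz}
 \delta_\ep=s_\ep+X_\cQ,\qquad\delta_Z=X_\cH,\qquad S=\cH-(J,\Sigma).
\end{equation}
By \eqref{hom},
\begin{equation}\label{defect}
 \delta_\ep^2=v^\mu\del_\mu+v^z\delta_Z+X_{R_1},\qquad[\delta_\ep,\delta_Z]=X_{R_2},
\end{equation}
with the \emph{defects}
\begin{equation}
 R_1=s_\ep\cQ+\tfrac12\{\cQ,\cQ\}-v^\mu p_\mu-v^z\cH,\qquad R_2=\delta_\ep\cH .
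\end{equation}
We will arrange that $\delta_\ep C=\delta_ZC=0$, so that both transformations act on the independent fields. The conditions to be solved are then
\begin{equation}\label{conditions}
 R_1\approx0,\qquad R_2\approx0 .
\end{equation}

\section{Solving the Closure Conditions}\label{sec-solve}

\subsection{Starting Point}

A \emph{covariant polynomial} is a polynomial in the components of $F_{\mu\nu}$, $A_I$, $E_a$, $\psi$, $J$ and their covariant derivatives. A \emph{covariant functional} is the integral of a $G$-invariant covariant polynomial. Such a functional $f$ has covariant variational derivatives. Its gauge invariance means that $X_fC=0$.

We start from
\begin{equation}\label{start}
 \cQ^{(0)}=q+\bigl(J,(\ep\gamma^a\theta)A_a\bigr),\qquad\cH^{(0)}=h .
\end{equation}
The second term of $\cQ^{(0)}$ is not covariant. Combined with $s_\ep$, however, it gives the covariant rules
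\begin{equation}\label{cov}
 J\mapsto\ep^\alpha\del_\alpha J-(\ep\gamma^a\theta)D_aJ,\qquad
 E^a\mapsto-\int d^{16}\theta\,(\ep\gamma^a\theta)J,
\end{equation}
with $\Sigma$ transforming like $J$. The two rules change $\langle C,\Lambda\rangle$ by $\pm(J,(\ep\gamma^a\theta)D_a\Lambda)$, so their contributions cancel. All later corrections to $\cQ$ and $\cH$ will be covariant functionals. At every stage, therefore, $\delta_\ep$ and $\delta_Z$ annihilate $C$, respect the relation $\approx$, and map covariant functionals to covariant functionals.

The defects of \eqref{start} are (appendix~\ref{app-low})
\begin{align}
 R_1^{(0)}&=-\langle C,v^aA_a\rangle
 +\bigl(J,-(\ep\gamma^a\theta)(\ep\gamma_a\psi)
 +\tfrac12(\ep\gamma^a\theta)(\ep\gamma^b\theta)F_{ab}\bigr),\label{R1}\\
 R_2^{(0)}&=-\langle C,\ep\gamma_z\psi\rangle
 +\bigl(J,\ep\gamma_z\psi-(\ep\gamma^a\theta)E_a\bigr).\label{R2}
\end{align}

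\subsection{Dimension and Weight}

We use two gradings, in both of which $\ep$ counts zero:
\[
\begin{array}{c|cccc}
 &\del_\mu,\ A_a&\psi&E_a&\text{coefficient of }\theta^{16-j}\text{ in }J\\\hline
 \text{dimension}&1&3/2&2&3-j/2\\
 \text{weight}&0&0&0&j+1
\end{array}
\]
The dimension of a functional is that of its density. Thus $\cQ$, $\cH$, $R_1$ and $R_2$ have dimensions $7/2$, $4$, $4$ and $9/2$. Let $\cN_w$ be the space of covariant functionals of weight $w$, with coefficients polynomial in $\ep$.

For $f\in\cN_w$ and $g\in\cN_{w'}$, the first term of \eqref{bracket} has weight $w+w'$. The second has weight $w+w'-1$, and it vanishes if $w$ or $w'$ is zero. Our corrections to \eqref{start} will all have weight at least two. It follows that $\delta_Z$ does not lower the weight, and that
\begin{equation}\label{lead}
 \delta_\ep=d_0+(\text{terms that do not lower the weight}).
\end{equation}
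Here $d_0=\ep^\alpha L_\alpha$, and $L_\alpha$ is the odd derivation with $L_\alpha J=\del_\alpha J$ and $L_\alpha m=0$. It lowers the weight by one.

The relation $\approx$ does not respect the weight, because it trades $\cG$ for $J_*$. The following lemma shows that this is the only ambiguity. Let $\cI$ be the ideal of covariant polynomials generated by $\cG$ and its covariant derivatives. Let $\cK_w\subset\cN_w$ consist of the functionals that have a density in $\cI$.

\begin{lemma}\label{lem-ideal}
Let $w\geq1$.
\begin{enumerate}
\item[(a)] For each $f\in\cK_w$ there is $f'\in\cN_{w+1}$, of the same dimension, with $f\approx f'$. If $f$ is invariant under $\mathrm{Spin}(1,3)\times\mathrm{USp}(4)$, with $\ep$ transforming as a spinor, then $f'$ can be chosen invariant.
\item[(b)] Let $f\in\cN_w$ have dimension greater than $3$. If $f+f'\approx0$ for some sum $f'$ of covariant functionals of weights greater than $w$, then $f\in\cK_w$.
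\end{enumerate}
\end{lemma}

The proof is given in appendix~\ref{app-lemma}.

\subsection{Bianchi Identities}

For any $\cQ$ and $\cH$ the defects satisfy
\begin{equation}\label{bianchi}
 \delta_\ep R_1=-v^zR_2,\qquad\delta_\ep R_2=-\delta_ZR_1 .
\end{equation}
For the first identity, $s_\ep\frac12\{\cQ,\cQ\}=-\{\cQ,s_\ep\cQ\}$ and the Jacobi identity give
\[
 \delta_\ep\bigl(s_\ep\cQ+\tfrac12\{\cQ,\cQ\}\bigr)=s_\ep^2\cQ
 =-v^\mu\{p_\mu,\cQ\}=v^\mu\delta_\ep p_\mu ,
\]
where we used \eqref{hom} and the translation invariance of $\cQ$. For the second, \eqref{defect} gives $\delta_\ep R_2=\delta_\ep^2\cH=\{R_1,\cH\}=-\delta_ZR_1$.

\subsection{A Contracting Homotopy}

The next lemma is the reason for taking $J$ to be a general superfield.

\begin{lemma}\label{lem-hom}
Let $w\geq1$. On the elements of $\cN_w$ of positive degree in $\ep$ there is a linear map $\kappa$ into $\cN_{w+1}$ such that
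\begin{equation}
 \sigma=d_0\kappa\sigma+\kappa d_0\sigma .
\end{equation}
It lowers the degree in $\ep$ by one, maps $\cK_w$ into $\cK_{w+1}$, and commutes with $\mathrm{Spin}(1,3)\times\mathrm{USp}(4)$.
\end{lemma}

\begin{proof}
Let $T^\alpha$ be the odd derivation with $T^\alpha J=-\theta^\alpha J$ and $T^\alpha m=0$. It raises the weight by one. Both $L_\alpha$ and $T^\alpha$ commute with $D_\mu$ and preserve $\cI$, so they act on covariant functionals and preserve $\bigoplus_w\cK_w$. Evaluating on $J$, we find
\[
 \{L_\alpha,L_\beta\}=\{T^\alpha,T^\beta\}=0,\qquad
 \{L_\alpha,T^\beta\}=\delta_\alpha^\beta\,\hat k ,
\]
where $\hat k$ counts the factors of $J$. Put $t=T^\alpha\del/\del\ep^\alpha$. On functionals of degree $k$ in $J$ and degree $r$ in $\ep$,
\[
 \Delta:=d_0t+td_0=kr+T^\alpha L_\alpha .
\]
Positive weight implies $k\geq1$. The sixteen operators $k^{-1}T^\alpha L_\alpha$ (no sum) are commuting projections. Thus $\Delta$ is diagonalizable, with eigenvalues among $k(r+j)$, $0\leq j\leq16$. For $r\geq1$ it is invertible, and its inverse is a polynomial in $\Delta$. Since $d_0^2=0$, $\Delta$ commutes with $d_0$. Then $\kappa=t\Delta^{-1}$ has all the stated properties.
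\end{proof}

\subsection{Recursion}

Suppose that $\cQ$ and $\cH$ have been chosen so that
\begin{equation}\label{hyp}
 R_i\approx\sigma_i+(\text{covariant terms of weight}>w),\qquad\sigma_i\in\cN_w,\quad i=1,2,
\end{equation}
with all terms invariant under $\mathrm{Spin}(1,3)\times\mathrm{USp}(4)$. By \eqref{R1} and \eqref{R2} this holds for $w=1$.

Insert \eqref{hyp} into the Bianchi identities \eqref{bianchi}. Their right hand sides have weight at least $w$. By \eqref{lead},
\[
 d_0\sigma_i+(\text{covariant terms of weight}\geq w)\approx0 .
\]
If $w=1$, then $d_0\sigma_i=0$, because $\sigma_i$ contains $J$ only through $J_*$ and $L_\alpha J_*=0$. If $w\geq2$, the functionals $d_0\sigma_i$ have dimensions $9/2$ and $5$, so Lemma~\ref{lem-ideal}(b) gives $d_0\sigma_i\in\cK_{w-1}$.

Both $\sigma_1$ and $\sigma_2$ have positive degree in $\ep$. We may therefore define
\begin{equation}\label{step}
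 \cQ\to\cQ+f_1,\qquad\cH\to\cH+f_2,\qquad f_i=-\kappa\sigma_i\in\cN_{w+1}.
\end{equation}
The defects change according to
\begin{align}
 R_1&\to R_1+\delta_\ep f_1+\tfrac12\{f_1,f_1\}-v^zf_2,\label{new1}\\
 R_2&\to R_2+\delta_\ep f_2+\{f_1,\cH\}+\{f_1,f_2\}.\label{new2}
\end{align}
Apart from $d_0f_i$, every added term has weight greater than $w$. The new terms of weight $w$ are thus
\[
 \sigma_i+d_0f_i=\kappa d_0\sigma_i\in\cK_w .
\]
By Lemma~\ref{lem-ideal}(a) they are $\approx$ invariant terms of weight $w+1$. This proves \eqref{hyp} with $w+1$ in place of $w$, and the recursion continues without obstruction.

Let $\cQ$ and $\cH$ now denote the sums of all corrections. The components of $\pi$ have dimension at least $-5$, while $m$, $J_*$ and $\del_\mu$ have positive dimension. Hence there are only finitely many monomials of given dimension and given degree in $\pi$. It follows that $\cQ$ and $\cH$ are local series, also after the substitution $J_*=-\cG$. At any given degree in $\pi$ the defects vanish after finitely many steps. Thus \eqref{conditions} holds.

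If $G$ is Abelian, $\cG$ is linear and every functional in the recursion can be taken quadratic in the fields. The weight of such a functional is at most $34$, so the recursion stops.

\section{Supertransformations and Invariant Action}\label{sec-result}

\subsection{Supertransformations}

The first two steps of the recursion give (appendix~\ref{app-low})
\begin{align}
 \cQ&=q+\Bigl(J,\ (\ep\gamma^a\theta)A_a
 +\tfrac13(\ep\gamma^a\theta)(\theta\gamma_a\psi)
 -\tfrac23(\ep\gamma^z\theta)(\theta\gamma_z\psi)\Bigr)+\cdots,\label{Qlow}\\
 \cH&=h+\Bigl(J,\ \theta\gamma_z\psi-\tfrac14\,\theta\gamma^{zab}\theta\,F_{ab}\Bigr)+\cdots,\label{Hlow}
\end{align}
where the omitted terms have weight at least four. The transformations follow from \eqref{ansatz}, \eqref{Xm} and \eqref{XJ}. In particular,
\begin{equation}
 \delta_\ep J=\cD_\ep J+[J,\cQ_J],\qquad\delta_ZJ=[J,\cH_J],
\end{equation}
and the same equations hold for $\Sigma$. The surface $J=0$ is therefore invariant. On it we have $\cG=0$, and $m$ transforms by $X_q$ and $X_h$, as in the $\mathrm{USp}(4)$ model.

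The simplest effect of the new terms is seen on $E^a$. Applying the rules \eqref{cov} twice produces
\[
 \int d^{16}\theta\,(\ep\gamma^a\theta)\,\ep^\alpha\del_\alpha J=v^aJ_*\approx-v^a\cG ,
\]
which cancels the unwanted term of the $\mathrm{USp}(4)$ model.

If every field is rescaled by the coupling constant $g$, the power of $g$ in a term is fixed by its degree in the fields. Since the transformations are local series, each order in $g$ is a polynomial with finitely many derivatives.

\subsection{Off-Shell Closure}

We may use $C$ in place of $J_*$ as a variable. A functional that vanishes at $C=0$ then takes the form $\langle C,\Lambda\rangle$ after integration by parts. Thus $R_i=\langle C,\Lambda_i\rangle$, and \eqref{defect} together with \eqref{gauge} gives \eqref{closure}. This proves (i).

It is instructive to compare the result with the constraints of \cite{Saito}. After the first step of the recursion, $R_1+\langle C,v^aA_a\rangle$ is covariant and has weight at least two. Hence $\Lambda_1=-v^aA_a-\Omega$, where $\Omega$ is covariant and vanishes at $J=0$. On a covariant adjoint field $u$ we obtain
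\begin{equation}
 \delta_\ep^2u=v^\mu D_\mu u+v^z\delta_Zu+[v^IA_I+\Omega,\,u].
\end{equation}
For $\Omega=0$ this is the algebra of spinor covariant derivatives in \cite{Saito}, whose only curvature of dimension one is given by the five scalars. Our formulation relaxes that constraint by $\Omega$.

\subsection{The Action}

By \eqref{pair}, $\delta_\ep S=R_2\approx0$ and $\delta_ZS=\{\cH,\cH\}=0$. This proves (ii).

Every term of $\cH-h$ contains $J$. Let $\cH_k$ be the part of degree $k$ in $J$. Then
\[
 \cH-h=(J,U),\qquad U=\sum_{k\geq1}\frac1k(\cH_k)_J,
\]
and $U$ is a covariant local series independent of $\Sigma$. Write $\Sigma-U=\varphi+\chi$, where $\varphi$ is the $\theta$-independent component. Using \eqref{C},
\[
 S=h-(J,\varphi+\chi)=h+\langle\cG,\varphi\rangle-(\pi,\chi).
\]
Equation \eqref{square} now gives \eqref{final}. The change of variables consists of the shift of $\Sigma$ followed by the shift $E_a\to Y_a$. Each shifts a field by an expression in the other fields, so it has a local inverse. This proves (iii).

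The fields $Y$, $\pi$ and $\chi$ are auxiliary and vanish by their algebraic field equations. There are $9+2(2^{16}-1)$ of them for each generator of $G$. Modulo gauge transformations, the whole multiplet has $16+2^{16}$ bosonic and $16+2^{16}$ fermionic components per generator.

\subsection{Reduction to the On-Shell Theory}

The field equations are obtained by varying $S+\langle C,\nu\rangle$ with $J_*$ independent and $\nu(x)$ a multiplier. They read
\begin{equation}
 J=0,\qquad\Sigma=\nu+\cH_J,\qquad
 \frac{\delta}{\delta m}\bigl(\cH+\langle\cG,\nu\rangle\bigr)=0 .
\end{equation}
The last equation says that $\delta_Zm=-\delta_\nu m$. The second gives $\delta_Z\Sigma=[\Sigma,\cH_J]=-[\Sigma,\nu]$. Hence $\delta_Z=-\delta_\nu$ on every solution.

By \eqref{Hlow}, on solutions $\nu=\varphi$ and $\Sigma=\varphi+\theta\gamma_z\psi+O(\theta^2)$. Since $\cQ_J$ vanishes at $J=\theta=0$, we get $\delta_\ep\varphi=\ep\gamma_z\psi$. With $E_a=-D_a\varphi=F_{za}$, the rules \eqref{SSW} complete this to
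\[
 \delta_\ep A_M=\ep\gamma_M\psi,\qquad
 \delta_\ep\psi=-\tfrac12\tilde\gamma^M\gamma^NF_{MN}\,\ep .
\]
These are the usual $N=4$ transformations. This proves (iv) and completes the proof of the theorem.

\subsection{Other Dimensions}

The proof used the Clifford relations, the Fierz identity \eqref{fierz}, and the existence of two spacetime directions. It therefore applies to maximal SYM in each dimension $2\leq d\leq9$, with manifest $\mathrm{Spin}(1,d-1)\times\mathrm{Spin}(9-d)$. It also applies to reductions of minimal SYM from $D=3,4,6$ to $2\leq d<D$, with $2(D-2)$ in place of sixteen $\theta$'s. For $D=3,4$ all components of $J$ have positive dimension, so the series are finite for every $G$.

\section{Conclusion and Discussion}\label{sec-concl}

We have removed the differential constraint from the $\mathrm{USp}(4)$ model. The constraint became the highest component of a superfield $J$, and the multiplier term became the full superspace integral $(J,\Sigma)$. All sixteen supersymmetries close off shell on finitely many independent fields. The theory is ordinary $N=4$ SYM, with six scalars, for any compact gauge group.

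Two facts made the recursion possible. A general superfield makes $d_0$ acyclic in positive degree in $\ep$. With a single central charge, every closure condition contains at least one $\ep$. The counting argument of \cite{SR} does not apply, because $\delta_Z$ acts nontrivially off shell.

Several questions remain. We do not know whether another choice of auxiliary fields makes the non-Abelian transformations polynomial. Our set of auxiliary fields is large, and we make no claim that it is minimal. Finally, $N=8$ supergravity has a similar constrained formulation with central charges~\cite{CFSW}. To treat it in the same way, one would have to extend the method to local supersymmetry.

\appendix

\section{Notation and Formulae}\label{app-notation}

The matrices $\gamma^M_{\alpha\beta}$ and $\tilde\gamma^{M\alpha\beta}$ are real and symmetric, with $\gamma^M\tilde\gamma^N+\gamma^N\tilde\gamma^M=2\eta^{MN}$. Their antisymmetrized products have unit weight, and $\gamma^{MNP}_{\alpha\beta}$ is antisymmetric in $\alpha,\beta$. The Fierz identity $\gamma^M_{(\alpha\beta}\gamma_{M\,\gamma)\delta}=0$ holds in dimensions $3,4,6,10$~\cite{BSS}. It implies
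\begin{equation}\label{fierz}
 (\gamma^M\ep)_\alpha(\gamma_M\ep)_\beta=-\tfrac12v_M\gamma^M_{\alpha\beta},\qquad
 v^M\gamma_M\ep=0 .
\end{equation}

Odd variables are real and are treated without factors of $i$. Derivatives with respect to them act from the left. Odd derivations of the fields anticommute with $\theta^\alpha$ and $\del_\alpha$. For an odd functional $f$ and an odd constant $\vartheta$, we define $X_{\vartheta f}=\vartheta X_f$ and $(\vartheta f)_J=\vartheta f_J$. Total $x$-derivatives are dropped under the integral.

\section{Computations}

\subsection{Brackets of the Supercharge}\label{app-qq}

From \eqref{SSW} and one integration by parts,
\[
 \tfrac12\{q,q\}=-\int d^4x\,\tr\Bigl(\tfrac12W\tilde\gamma^zW
 +(\psi\gamma^{zab}\ep)(\ep\gamma_bD_a\psi)\Bigr).
\]
The Clifford relations give, under the trace,
\[
 -\tfrac12W\tilde\gamma^zW=v^z\bigl(\tfrac12E^aE_a-\tfrac14F^{ab}F_{ab}\bigr)
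 +v^aE^bF_{ab}+\tfrac18\,\ep\gamma^{zabcd}\ep\,F_{ab}F_{cd}.
\]
The last term is a total derivative.

In the fermionic term the sum over $b$ may be extended to $M$. We use $\gamma^{zaM}=\gamma^z\tilde\gamma^a\gamma^M+\eta^{zM}\gamma^a-\eta^{aM}\gamma^z$ and \eqref{fierz} to obtain
\[
 (\gamma^{zaM}\ep)_\alpha(\gamma_M\ep)_\beta
 =\tfrac12\bigl(v^z\gamma^a-v^a\gamma^z\bigr)_{\alpha\beta}
 +(\text{antisymmetric in }\alpha,\beta).
\]
The antisymmetric part, contracted with $\tr\psi^\alpha D_a\psi^\beta$, is a total derivative. Hence
\[
 \tfrac12\{q,q\}=v^zh+v^a\int d^4x\,\tr\bigl(E^bF_{ab}+\tfrac12\psi\gamma^zD_a\psi\bigr).
\]
The integral equals $p_a-\langle\cG,A_a\rangle$, with $p_I=0$. This is the first equation of \eqref{qq}.

Now apply $X_q$ to that equation. The left hand side vanishes by the Jacobi identity, and $X_qp_\mu=X_q\cG=0$. Thus
\[
 v^z\{q,h\}=\langle\cG,v^a\ep\gamma_a\psi\rangle=-v^z\langle\cG,\ep\gamma_z\psi\rangle,
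\]
by \eqref{fierz}. Dividing by the nonzero polynomial $v^z$ gives the second equation.

\subsection{Commutators of the Generators}\label{app-X}

It suffices to take $f$ and $g$ even. The bracket \eqref{bracket} is the sum of a canonical bracket and a Lie--Poisson bracket. On $m$ and $J$, the first relation in \eqref{hom} is its Jacobi identity. Differentiating \eqref{bracket} with respect to $J$ gives
\[
 \{f,g\}_J=[f_J,g_J]+X_fg_J-X_gf_J .
\]
Therefore
\[
 [X_f,X_g]\Sigma=[[\Sigma,f_J],g_J]-[[\Sigma,g_J],f_J]+[\Sigma,X_fg_J-X_gf_J]
 =[\Sigma,\{f,g\}_J].
\]

Next put $s=\vartheta s_\ep$ and $\cD=\vartheta\cD_\ep$. The operator $\cD$ is a skew derivation of the Lie algebra of superfields. From $sf=(\cD J,f_J)$ we get $(sf)_J=sf_J-\cD f_J$, and so
\[
 [s,X_f]\Sigma=[\cD\Sigma,f_J]+[\Sigma,sf_J]-\cD[\Sigma,f_J]=[\Sigma,(sf)_J].
\]
The same computation applies to $J$. On $m$ the relation holds because $s$ commutes with $\delta/\delta m$. Finally, $s_\ep^2=-\cD_\ep^2=v^\mu\del_\mu$ on $J$ and $\Sigma$, while $s_\ep^2m=0$. This is the third relation.

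\subsection{Lowest Orders}\label{app-low}

Put $B=(\ep\gamma^a\theta)A_a$. Then
\begin{align*}
 s_\ep(J,B)&=-(J,v^aA_a)+\bigl(J,(\ep\gamma^a\theta)(\ep\gamma^b\theta)\del_aA_b\bigr),\\
 \tfrac12\{(J,B),(J,B)\}&=\tfrac12\bigl(J,(\ep\gamma^a\theta)(\ep\gamma^b\theta)[A_a,A_b]\bigr),\\
 \{q,(J,B)\}&=-\bigl(J,(\ep\gamma^a\theta)(\ep\gamma_a\psi)\bigr),\\
 \{(J,B),h\}&=-\bigl(J,(\ep\gamma^a\theta)E_a\bigr).
\end{align*}
Together with \eqref{qq}, these give \eqref{R1} and \eqref{R2}.

Let $K$ be independent of $J$, of degree $j$ in $\theta$ and degree $r$ in $\ep$. Lemma~\ref{lem-hom} then reads
\[
 d_0(J,K)=-(J,\ep^\alpha\del_\alpha K),\qquad
 -\kappa(J,K)=\frac1{j+r}\Bigl(J,\theta^\alpha\frac{\del K}{\del\ep^\alpha}\Bigr).
\]
At $w=1$ we have $\sigma_1=0$ and $\sigma_2=(J,\ep\gamma_z\psi)$. Hence $f_1=0$ and $f_2=(J,\theta\gamma_z\psi)$. At $w=2$, using \eqref{new1}, \eqref{new2} and $X_qf_2=(J,\theta W)$, we find
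\[
 \sigma_1=-\bigl(J,(\ep\gamma^a\theta)(\ep\gamma_a\psi)+v^z\,\theta\gamma_z\psi\bigr),\qquad
 \sigma_2=\tfrac12\bigl(J,\theta\gamma^{zab}\ep\,F_{ab}\bigr).
\]
As a check, $d_0\sigma_1=(J,v^M\ep\gamma_M\psi)=0$ by \eqref{fierz}, and $d_0\sigma_2=0$ because $\ep\gamma^{zab}\ep=0$. Applying $-\kappa$ gives the terms of weight three in \eqref{Qlow} and \eqref{Hlow}.

\section{Proof of Lemma~\ref{lem-ideal}}\label{app-lemma}

\paragraph{Generators.}
We use the standard covariant coordinates on jet space~\cite{BBH}. The covariant polynomials form a free supercommutative algebra. Its generators are the components of the symmetrized derivatives $D_{(\mu_1}\cdots D_{\mu_k)}u$, for $u=A_I,E_a,\psi,J$, and the independent components of $D_{(\mu_1}\cdots D_{\mu_k}F_{\mu)\nu}$.

For a multi-index $\mathbf n$, let $\cG_{\mathbf n}=D_{(\mathbf n)}\cG$. These elements generate $\cI$, since reordering derivatives only produces field strengths times lower derivatives of $\cG$. Up to nonlinear terms in generators of lower dimension, $\cG_{\mathbf n}$ equals $-D_{(\mathbf n}D_{\mu)}E^\mu$. We can therefore take $\cG_{\mathbf n}$ as a generator in place of $D_{(\mathbf n}D_{1)}E^1$. Denote all the remaining generators by $y$. Reduction modulo $\cI$ then amounts to setting $\cG_{\mathbf n}=0$. We need two consequences.

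\paragraph{First property.}
\emph{If a covariant polynomial $u$ has definite weight and $u+(\text{higher weights})\approx0$, then $u\in\cI$.}

The substitution defining $\approx$ sends $D_{(\mathbf n)}J_*$ to $-\cG_{\mathbf n}$. After it, assign weight one to $\cG_{\mathbf n}$. The lowest weight part of the result is obtained from $u|_{\cG_{\mathbf n}=0}$ by renaming $D_{(\mathbf n)}J_*$ as $-\cG_{\mathbf n}$. This part vanishes, so $u|_{\cG_{\mathbf n}=0}=0$.

\paragraph{Second property.}
\emph{If $D_0u\in\cI$, then $u$ is a constant modulo $\cI$.}

The derivation $D_0$ preserves $\cI$, so it acts on polynomials in $y$. To lowest order in the fields it acts as $\del_0$, with $\del_1E^1$ eliminated through $\del_\mu E^\mu=0$. Suppose that $u$ is not constant modulo $\cI$, and let $u_0$ be its part of lowest positive degree in $y$. Then $\del_0u_0=0$.

Now $u_0$ is a polynomial in the fields and their ordinary derivatives, excluding $\del_1E^1$ and its derivatives. These variables are independent, and $\del_0$ sends each of them to another one. Choose a variable $\xi$ in $u_0$ with the largest number of $x^0$-derivatives. The coefficient of $\del_0\xi$ in $\del_0u_0$ is $\del u_0/\del\xi\neq0$, which is a contradiction.

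\paragraph{Proof of (a).}
Write the density as $\sum u^{\mathbf n}\cG_{\mathbf n}$, with $u^{\mathbf n}$ of weight $w$. Replace $\cG_{\mathbf n}$ by $-D_{(\mathbf n)}J_*$ and average over $G$. The result has weight $w+1$ and is $\approx f$. The functionals of given weight, dimension and degree in $\ep$ form a finite-dimensional, completely reducible representation of $\mathrm{Spin}(1,3)\times\mathrm{USp}(4)$. Projection onto the invariants respects $\approx$, which gives the last statement.

\paragraph{Proof of (b).}
Put $\Phi=f+f'$. After the substitution $J_*=-\cG$ this functional vanishes, and so do its variational derivatives. A variation of $E^0$ induces $\delta J_*=D_0\delta E^0$. Hence
\[
 \frac{\delta\Phi}{\delta\pi}\approx0,\qquad
 \frac{\delta\Phi}{\delta E^0}-D_0\frac{\delta\Phi}{\delta J_*}\approx0 .
\]
For each component of $\pi$, the lowest weight part of the first expression is $\delta f/\delta\pi$. In the second expression, $\delta\Phi/\delta E^0$ has weight at least $w$, so the lowest part is $-D_0\,\delta f/\delta J_*$, of weight $w-1$. By the first property, both lie in $\cI$.

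By the second property, $\delta f/\delta J_*$ is constant modulo $\cI$. Its dimension is positive, so the constant is zero. All components of $f_J$ therefore lie in $\cI$. The ideal $\cI$ is homogeneous in $J$, so the same holds for the part $f_k$ of each degree $k\geq1$ in $J$. Euler's identity $kf_k=(J,(f_k)_J)$ now shows that $f\in\cK_w$. \qed

\begin{thebibliography}{99}
\bibitem{SR} W. Siegel and M. Ro\v{c}ek, Phys.\ Lett.\ \textbf{B105} (1981) 275.
\bibitem{SSW1} M. F. Sohnius, K. S. Stelle and P. C. West, Phys.\ Lett.\ \textbf{B92} (1980) 123.
\bibitem{SSW2} M. F. Sohnius, K. S. Stelle and P. C. West, Nucl.\ Phys.\ \textbf{B173} (1980) 127.
\bibitem{Saito} J. Saito, hep-th/0512226.
\bibitem{BP} I. L. Buchbinder and N. G. Pletnev, arXiv:1307.6300.
\bibitem{Kawamoto} N. Kawamoto, arXiv:1411.3822.
\bibitem{AKKM} K. Asaka, J. Kato, N. Kawamoto and A. Miyake, arXiv:1309.4622.
\bibitem{Taylor} J. G. Taylor, \emph{Maximal Super Yang-Mills and Supergravity in Full Superspace}, King's College London.
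\bibitem{Berkovits} N. Berkovits, Phys.\ Lett.\ \textbf{B318} (1993) 104.
\bibitem{BBBM} L. Baulieu, N. Berkovits, G. Bossard and A. Martin, arXiv:0705.2002.
\bibitem{HG} O. Hul\'{\i}k and P. A. Grassi, arXiv:2612.35896.
\bibitem{GIKOS} A. Galperin, E. Ivanov, S. Kalitzin, V. Ogievetsky and E. Sokatchev, Class.\ Quant.\ Grav.\ \textbf{2} (1985) 155.
\bibitem{Cederwall} M. Cederwall, arXiv:1707.00554.
\bibitem{HST} P. S. Howe, K. S. Stelle and P. K. Townsend, Nucl.\ Phys.\ \textbf{B214} (1983) 519.
\bibitem{Gotay} M. J. Gotay, Proc.\ Amer.\ Math.\ Soc.\ \textbf{84} (1982) 111.
\bibitem{HT} M. Henneaux and C. Teitelboim, \emph{Quantization of Gauge Systems}, Princeton University Press (1992).
\bibitem{HS} J. Harnad and S. Shnider, Commun.\ Math.\ Phys.\ \textbf{106} (1986) 183.
\bibitem{CFSW} E. Cremmer, S. Ferrara, K. S. Stelle and P. C. West, Phys.\ Lett.\ \textbf{B94} (1980) 349.
\bibitem{BSS} L. Brink, J. H. Schwarz and J. Scherk, Nucl.\ Phys.\ \textbf{B121} (1977) 77.
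\bibitem{BBH} G. Barnich, F. Brandt and M. Henneaux, Phys.\ Rept.\ \textbf{338} (2000) 439.
\end{thebibliography}

\end{document}
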